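\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title[The space of $T$-polygons]{Relations among Mutations and\\ the Contractibility of the Space of $T$-Polygons}
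\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classification of $T$-polygons says that the space obtained by gluing the toric degenerations of smooth del Pezzo surfaces along mutations has ten connected components. We prove that each component is contractible, and is the quotient of a contractible simplicial complex by a virtually abelian group. For every Fano polygon we determine all relations among mutations: modulo squares and pentagons, the closed chains of mutations form an explicit group of lattice isometries. For a del Pezzo surface of degree $d$, the complex of all higher relations of finite type is $2$-connected, and it is contractible if and only if $d\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth del Pezzo surface of degree $d$. A toric del Pezzo surface which is a $\QQ$-Gorenstein degeneration of $X$ has the form $X_P$ for a $T$-polygon $P$. Such a polygon is made of $n=12-d$ primitive $T$-cones. Each of them determines a mutation $Q$ of $P$, and Ilten \cite{Ilten} constructed a family over $\PP^1$ with fibres $X_P$ and $X_Q$. Kasprzyk--Nill--Prince \cite{KNP} proved that $T$-polygons fall into ten mutation classes, one for each family of smooth del Pezzo surfaces, so that any two toric degenerations of $X$ are joined by a chain of Ilten pencils. Lutz \cite{Lutz} gave a geometric proof using log Calabi--Yau surfaces. The extension to all Fano polygons, Conjecture~A of \cite{ACC}, is treated by Corti \cite{Corti}, following Hacking.

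These results say that a chain exists. They do not say how two chains with the same ends are related, or how those relations are related in turn. All of these questions concern one topological space. For each $T$-polygon, take the simplex of nonnegative weights of sum $1$ on its primitive $T$-cones. Glue the simplices along isomorphisms of polygons, and along mutations at cones of weight zero. We call the result the \emph{space of $T$-polygons} $\cT$. The theorem of \cite{KNP,Lutz} computes $\pi_0(\cT)$. We compute the whole homotopy type.

\begin{Theorem}\label{thm:main}
Each of the ten connected components of $\cT$ is contractible. Moreover, a component of degree $d$ is the quotient $\cK/\Gamma$ of a contractible flag complex $\cK$ of dimension $11-d$ by a group $\Gamma$ containing $\ZZ^{9-d}$ with finite index. The stabilizers are finite, and the fixed locus $\cK^G$ of every finite subgroup $G\subset\Gamma$ is contractible.
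\end{Theorem}

For $X=\PP^2$, the complex $\cK$ is the union of triangles dual to the trivalent Markov tree. Theorem~\ref{thm:main} extends to all del Pezzo surfaces the fact that this graph is a tree. In general there are cycles. Two $T$-cones with parallel normals generate a square of mutations, and two $T$-cones whose normals form a lattice basis generate a pentagon. Our second result shows that no further relations are needed, even for orbifold del Pezzo surfaces. To any Fano polygon $P$ we attach a group $\Gamma$, defined as the group of isometries of a Picard lattice which preserve a weighted anticanonical cycle (Definition~\ref{def:Gamma}).

\begin{Theorem}\label{thm:relations}
Let $P$ be a Fano polygon. The group of chains of mutations and isomorphisms from $P$ to itself, modulo the trivial, square and pentagon relations of Definition~\ref{def:groupoid}, is isomorphic to $\Gamma$. If $P$ is a $T$-polygon, this is the group of Theorem~\ref{thm:main}. Otherwise it is finite.
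\end{Theorem}

Thus the chains of mutations joining two toric degenerations of $X$, taken up to these moves, form a torsor under $\Gamma$.

Squares and pentagons come from the pairs of $T$-cones which are of finite type. Filling in a cell for every set of $T$-cones of finite type gives a complex $\cM\subset\cK$, which we call the \emph{modular complex}, after Fock--Goncharov \cite{FG}. It is natural to expect that it accounts for all higher relations. This turns out to depend on the degree.

\begin{Theorem}\label{thm:higher}
The modular complex of a $T$-polygon of degree $d$ is $2$-connected. It is contractible if $d\geq5$, whereas $H_3(\cM;\FF_2)\neq0$ if $d\leq4$.
\end{Theorem}

Let us outline the proof. As in \cite{Lutz}, we blow up the toric surface of the normal fan of $P$ to obtain a log Calabi--Yau pair $(Y,D)$, but we choose the centres in general position. The complex $\cK$ is the complex of disjoint interior $(-1)$-curves on corner blowups of $Y$, and its maximal simplices are the toric models of the pair. If $P$ is a $T$-polygon, then $D$ supports a nef divisor $L$ with $L^2=0$. Given an ample class, we subtract multiples of $L$ until we reach the boundary of the effective cone, and record the $(-1)$-curves on which the result is negative. This covers the ample cone of each corner blowup by convex sets, and the nerves of these covers exhaust $\cK$. The relations are governed by the links of $\cK$. These belong to pairs with polyhedral effective cone, and we read off their homotopy types from the boundary of that cone.

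Several ideas come from earlier work. The interpretation of mutations as changes of toric model is due to Gross--Hacking--Keel \cite{GHKcluster}; see \cite{Uni} for a recent comparison with cluster exchange graphs. That toric models are connected by mutations is \cite[Proposition~3.27]{HK}, which we recover for the pairs we use. Our cover is a variant of the Noether--Fano method. Cones of divisors were used to obtain relations and higher relations among Sarkisov links by Kaloghiros \cite{Kal} and He \cite{He}. Blanc \cite{Blanc} presented a group of volume-preserving Cremona transformations using the pentagon relation, in a setting where the open surface $Y\setminus D$ is not fixed. The three cases in Proposition~\ref{prop:positive} follow Mandel's classification of pairs by monodromy \cite{Mandel}; see also \cite{Prince}. For $T$-polygons, $\Gamma$ is essentially Sakai's group of Cremona isometries \cite{Sakai}, which was realized by mutations in \cite{BGM,Mizuno}. What Theorem~\ref{thm:relations} adds is a complete set of relations.

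Finally, $\cK$ is an analogue of a cluster complex. The homotopy types of cluster complexes are known for marked surfaces \cite{FST} and in affine type \cite[Appendix~A]{YZ}, and some of our links correspond to quivers of those kinds. For general quivers, squares and pentagons do not generate all relations \cite{FST,KY}. We work over $\CC$. The classification of $T$-polygons is used only to count the components of $\cT$ and in the last step of Section~\ref{sec:contractible}.

\section{Mutations of polygons}

Let $M$ and $N$ be dual lattices of rank two. A \emph{Fano polygon} is a lattice polygon $P\subset M_\RR$ with primitive vertices and with $0$ in its interior. For $w\in N$ put
\[
h_P(w)=-\min_{u\in P}\langle w,u\rangle .
\]
For primitive $w$, let $\ell(w)$ be the lattice length of the face of $P$ on which $w$ is minimal, and write
\[
\ell(w)=m(w)h_P(w)+r(w),\qquad 0\leq r(w)<h_P(w).
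\]
Then $P$ is a \emph{$T$-polygon} if $r(w)=0$ for all $w$. A \emph{labelling} of $P$ is a family $(v_i)_{i\in I}$ of primitive vectors in which each $w$ occurs $m(w)$ times. We think of $I$ as the set of primitive $T$-cones, and write $n=|I|$. A $T$-polygon has $n\geq3$, and its \emph{degree} is $d=12-n$. An \emph{isomorphism} of labelled polygons is an isomorphism of lattices together with a bijection of labels, which match the polygons and the vectors $v_i$.

Let $k\in I$, and let $f\in M$ be primitive with $\langle v_k,f\rangle=0$. Consider the piecewise linear map
\begin{equation}\label{eq:mu}
\mu_{k,f}(w)=w-\min(0,\langle w,f\rangle)\,v_k .
\end{equation}
The \emph{mutation of $P$ at $k$} is the Fano polygon $Q$ with $h_Q\circ\mu_{k,f}=h_P$, labelled by $v_k'=-v_k$ and $v'_i=\mu_{k,f}(v_i)$ for $i\neq k$. This is the dual description of the mutation with weight $v_k$ and factor $[0,f]$ from \cite{ACGK,AK}. Every mutation in the usual sense is a composition of these and isomorphisms.

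\begin{Definition}\label{def:space}
For a labelled polygon $P$ let $\Delta_P=\{t\in\RR_{\geq0}^I\mid\sum t_i=1\}$. The space $\cT$ is the following quotient of the disjoint union of the $\Delta_P$ over labelled $T$-polygons. An isomorphism $P\to Q$ identifies $\Delta_P$ with $\Delta_Q$, and a mutation $P\to Q$ at $k$ identifies the faces $t_k=0$ of $\Delta_P$ and $\Delta_Q$.
\end{Definition}

The connected components of $\cT$ are the mutation classes of $T$-polygons.

\begin{Definition}\label{def:groupoid}
The \emph{mutation groupoid} $\cG$ has the labelled Fano polygons as objects. It is generated by isomorphisms and mutations, subject to the following relations.
\begin{enumerate}
\item \emph{Trivial relations.} Isomorphisms compose as usual, and $g\circ\mu_{k,f}=\mu_{gk,gf}\circ g$ for an isomorphism $g$. Applying $\mu_{k,f}$ twice gives the identity. The mutation $\mu_{k,-f}$ equals $\mu_{k,f}$ followed by the shear $w\mapsto w+\langle w,f\rangle v_k$.
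\item \emph{Squares.} If $i\neq j$ and $v_i\wedge v_j=0$, then four alternating mutations at $i$ and $j$ equal the isomorphism which is the composite of the four maps \eqref{eq:mu} on lattices and the identity on labels.
\item \emph{Pentagons.} If $|v_i\wedge v_j|=1$, then five alternating mutations at $i$ and $j$ equal the isomorphism which is the composite of the five maps \eqref{eq:mu} on lattices and the transposition $(i\,j)$ on labels.
\end{enumerate}
\end{Definition}

It is well known that the composites in (2) and (3) are linear and define isomorphisms. This will also be seen in Section~\ref{sec:relations}.

\section{The complex of exceptional curves}

In this section we attach a simplicial complex to a log Calabi--Yau surface and compute its homotopy type. We use the cone and basepoint-free theorems from \cite[Chapters~1 and~3]{KM}. We also use the \emph{nerve theorem}: if a metrizable space is covered by open sets, or a simplicial complex by subcomplexes, and all nonempty finite intersections are contractible, then the space is homotopy equivalent to the nerve of the cover \cite[Section~4.G]{Hatcher}, \cite[Theorem~10.6]{Bjorner}.

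\subsection{Exceptional curves and toric models}

A \emph{Looijenga pair} $(Y,D)$ is a smooth projective rational surface with an anticanonical cycle of rational curves $D=D_1+\dots+D_q$, which is a nodal curve if $q=1$. Put $U=Y\setminus D$. Blowing up a node of $D$ and taking the reduced inverse image of $D$ is a \emph{corner blowup}. Blowing up a smooth point of $D$ and taking the strict transform is an \emph{interior blowup}.

A \emph{model} of $(Y,D)$ is an iterated corner blowup, and a \emph{boundary divisor} is a component of the boundary of some model. A model is \emph{fine} if $q\geq3$ and $D_i^2<0$ for all $i$. Every sufficiently high model is fine. The \emph{charge}
\[
n=12-D^2-q=\rho(Y)+2-q
\]
is the same for all models, vanishes for toric pairs, and increases by one under an interior blowup. By \cite[Proposition~1.3]{GHK}, some model is an iterated interior blowup of a toric pair.

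Throughout this section we assume that $(Y,D)$ is \emph{generic}, meaning that $U$ contains no $(-2)$-curve. An \emph{exceptional curve} is a $(-1)$-curve not contained in $D$. By adjunction, every curve of negative square is a component of $D$ or an exceptional curve. An exceptional curve $E$ has $E\cdot D=1$, so it avoids the nodes and remains exceptional on all models.

\begin{Definition}
Let $\cK(Y)$ be the simplicial complex whose simplices are the sets of pairwise disjoint exceptional curves on $Y$. Let $\cK$ be the union of the $\cK(Y')$ over all models $Y'$. Its maximal simplices are called \emph{chambers}.
\end{Definition}

For a simplex $\sigma$, let $(Y_\sigma,D_\sigma)$ be the pair obtained by contracting the curves of $\sigma$ on a model which contains them.

\begin{Lemma}\label{lem:link}
The pair $(Y_\sigma,D_\sigma)$ is generic of charge $n-|\sigma|$, and its complex is the link of $\sigma$ in $\cK$. Every chamber $\sigma$ has $n$ vertices, and $(Y_\sigma,D_\sigma)$ is then toric.
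\end{Lemma}

\begin{proof}
The interior of $Y_\sigma$ is an open subset of $U$, so the pair is generic. An exceptional curve on a model of $Y_\sigma$ cannot pass through the image of a curve of $\sigma$, since its strict transform would be a $(-2)$-curve in $U$. This identifies the link. By the existence of toric models the charge is nonnegative, a pair of positive charge has an exceptional curve on some model, and a pair of charge zero is toric.
\end{proof}

For a chamber $\sigma$, let $M_\sigma$ and $N_\sigma$ be the character and cocharacter lattices of the torus $Y_\sigma\setminus D_\sigma$. The boundary divisors $D_w$ are indexed by the primitive vectors $w\in N_\sigma$. For $E\in\sigma$ we define $v_E\in N_\sigma$ by the condition that $E$ meets $D_{v_E}$. The character $x^u$ has order $\langle v_E,u\rangle$ along $E$.

\begin{Lemma}\label{lem:unit}
Suppose that the classes $D_i$ are linearly dependent, as they are when $n\leq1$. Then $\cK$ is the join of $n$ copies of $S^0$.
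\end{Lemma}

\begin{proof}
A relation among the $D_i$ gives a nonconstant unit on $U$. Choose a chamber $\sigma$. Up to a constant, the unit is a power of a primitive character $x^f$, and $\langle v_E,f\rangle=0$ for all $E\in\sigma$. On a high model $x^f$ defines a ruling, and each $E\in\sigma$ lies in a fibre over $\CC^\times$. No two lie in the same fibre, because the strict transform of the toric fibre would then be a $(-2)$-curve in $U$. So there are exactly $n$ reducible fibres over $\CC^\times$, each of the form $E+E'$. Any exceptional curve meets $U$ in an affine line, on which $x^f$ is constant. Hence these $2n$ curves are all the vertices of $\cK$.
\end{proof}

\begin{Lemma}\label{lem:mutation}
Let $\sigma$ be a chamber and $E\in\sigma$. Then $\sigma\setminus\{E\}$ lies in exactly one other chamber $\sigma'=(\sigma\setminus\{E\})\cup\{E'\}$, and $E'$ meets $D_{-v_E}$. For primitive $f\in v_E^\perp$ there is an identification $N_{\sigma'}\cong N_\sigma$ under which the boundary divisor $D_w$ of $\sigma$ has index $w-\min(0,\langle w,f\rangle)v_E$ for $\sigma'$.
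\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:link} we may assume $n=1$. By the proof of Lemma~\ref{lem:unit}, the only other exceptional curve is the second component $E'$ of the fibre $x^f=\lambda$ containing $E$, and it meets the section $D_{-v_E}$. Up to constants, the units on $U\setminus E'$ are the functions
\[
x^u(x^f-\lambda)^{-\langle v_E,u\rangle},\qquad u\in M_\sigma .
\]
This identifies $M_{\sigma'}$ with $M_\sigma$. The displayed function has order $\langle w,u\rangle-\min(0,\langle w,f\rangle)\langle v_E,u\rangle$ along $D_w$.
\end{proof}

Two chambers as in Lemma~\ref{lem:mutation} are \emph{adjacent}, and a sequence of adjacent chambers is a \emph{gallery}.

\begin{Lemma}\label{lem:isometry}
Let $A=\sum a_iD_i$ be nef, with all $a_i>0$. An isometry $\gamma$ of $\Pic(Y)$ which permutes the $D_i$ and fixes $A$ preserves the ample cone and permutes the exceptional curves.
\end{Lemma}

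\begin{proof}
The isometry fixes $K_Y=-D$. It preserves the closed positive cone, which contains $A$. If $E$ is exceptional, then $\chi(\gamma E)=1$ by Riemann--Roch, and $h^2(\gamma E)=0$ because $(K_Y-\gamma E)\cdot A<0$. So $\gamma E$ is effective. The closed cone $\NE(Y)$ is generated by the positive cone, the $D_i$ and the exceptional curves. It is therefore preserved by $\gamma$, and likewise by $\gamma^{-1}$. Its extremal rays of negative square are spanned by the negative curves, and its dual is the nef cone.
\end{proof}

\subsection{Negative semi-definite pairs}

By the Perron--Frobenius theorem, the largest eigenvalue of the matrix $(D_i\cdot D_j)$ has an eigenvector with positive entries. So there is a divisor $A=\sum a_iD_i$ with $a_i>0$ such that all the numbers $A\cdot D_i$ have the sign of that eigenvalue. If $D$ is negative semi-definite they are at most zero. Otherwise they are positive, and the pair is called \emph{positive}.

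\begin{Proposition}\label{prop:nerve}
Suppose that $D$ is negative semi-definite and $q\geq3$. Let $G$ be a finite group of isometries of $\Pic(Y)$ which permutes the $D_i$ and preserves the ample cone. Then $\cK(Y)^G$ is contractible.
\end{Proposition}

\begin{proof}
By averaging we may take $A$ to be $G$-invariant. For $H$ in the real ample cone $\Amp(Y)$ put
\[
\tau(H)=\max\{t\mid H-tA\in\NE(Y)\},\qquad H^+=H-\tau(H)A .
\]
The class $H^+$ is pseudoeffective and not big. The function $\tau$ is positive and concave on $\Amp(Y)$, hence continuous. For an exceptional curve $E$ define
\[
W_E=\{H\in\Amp(Y)\mid H^+\cdot E<0\}=\{H\mid H\cdot E<\tau(H)\,A\cdot E\}.
\]
Since $A\cdot E>0$, this set is open and convex.

\emph{The nerve of the sets $W_E$ is $\cK(Y)$.} If distinct exceptional curves $E$, $E'$ meet, then $E+E'$ is nef. So $H^+\cdot(E+E')\geq0$ for all $H$, and $W_E\cap W_{E'}=\varnothing$. Conversely, let $\sigma$ be a simplex, and let $H_0$ be the pullback of an ample class on $Y_\sigma$. Then $H_\epsilon=H_0-\epsilon\sum_{E\in\sigma}E$ is ample for small $\epsilon>0$. Choose $\delta>0$ such that $H_0-\delta A$ is big. For small $\epsilon$ we have $\tau(H_\epsilon)\geq\delta$, while $H_\epsilon\cdot E=\epsilon$ for $E\in\sigma$. Hence $H_\epsilon\in\bigcap_{E\in\sigma}W_E$.

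\emph{The sets $W_E$ cover $\Amp(Y)$.} Suppose that $H$ lies in none of them. We have
\begin{equation}\label{eq:pos}
H^+\cdot D_i\geq H\cdot D_i>0\qquad\text{for all }i.
\end{equation}
So $H^+$ is nonnegative on every negative curve, and being pseudoeffective it is nef. As it is not big, $(H^+)^2=0$. We claim that $H^+$ is a multiple of the fibre class $F$ of a ruling. Since $K_Y\cdot H^+<0$, the cone theorem gives $H^+=aC+Z$, where $a>0$, $Z\in\NE(Y)$ and $C$ is a $K_Y$-negative extremal curve. From $(H^+)^2=0$ we get $H^+\cdot C=0$. Thus $C$ is not a line in $\PP^2$. If $C$ is the fibre of a ruling, the claim follows from the Hodge index theorem. If $C$ is a $(-1)$-curve, then $H^+$ descends to its contraction as a nef $K$-negative class of square zero, and the claim follows by induction on the Picard rank. Now \eqref{eq:pos} gives $2=F\cdot D\geq q\geq3$, a contradiction.

For trivial $G$ the nerve theorem finishes the proof. In general, restrict the cover to the nonempty convex set $\Amp(Y)^G$. The restriction of $W_E$ depends only on the orbit of $E$. If a union of orbits is a simplex $\sigma$, then $\bigcap_{E\in\sigma}W_E$ is nonempty, convex and $G$-invariant, so it contains a fixed point. Thus the nerve has as simplices the sets of orbits whose union is a simplex of $\cK(Y)$. Sending an orbit to its barycentre identifies this nerve with $\cK(Y)^G$.
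\end{proof}

\subsection{Positive pairs}

We first recall the developing map of the boundary \cite{GHK,Mandel}. Assume $q\geq3$ and index the $D_i$ periodically by $\ZZ$. Choose vectors $w_i\in\ZZ^2$ with
\[
w_i\wedge w_{i+1}=1,\qquad w_{i-1}+w_{i+1}=-D_i^2\,w_i ,
\]
and lift their arguments to real numbers $\theta_i$ with $0<\theta_{i+1}-\theta_i<\pi$. There is an element of $\mathrm{SL}_2(\ZZ)$ sending each $w_i$ to $w_{i+q}$. Its action on arguments lifts to an increasing homeomorphism $\Psi$ of $\RR$ with $\Psi(\theta_i)=\theta_{i+q}$, which commutes with translation by $\pi$. A corner blowup inserts the vectors $w_i+w_{i+1}$ for $i$ in one residue class, and does not change $\Psi$.

An effective $\RR$-divisor is big if and only if its support is not negative semi-definite. A \emph{chain} is a divisor $C=D_{a+1}+\dots+D_{b-1}$ with $2\leq b-a\leq q$. By the recursion above, the leading principal minors of minus its intersection matrix are the numbers $w_a\wedge w_j$ for $a+2\leq j\leq b$. Sylvester's criterion gives
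\begin{equation}\label{eq:angle}
C\text{ is negative definite}\iff\theta_b-\theta_a<\pi,\qquad
C\text{ is big}\iff\theta_b-\theta_a>\pi .
\end{equation}
The dual graph of $D$ is a circle. For a chain $C$, let $J_C$ be the closed arc, possibly a point, spanned by the components not in $C$. Let $J(Y)$ be the union of the $J_C$ over all big chains.

\begin{Lemma}\label{lem:join}
Let $(Y,D)$ be positive and fine, with the $D_i$ linearly independent. Then $\cK(Y)$ is homotopy equivalent to the join $J(Y)*S^{n-3}$, where $S^{-1}=\varnothing$. If $J(Y)$ is empty, then $E\mapsto[E]$ extends linearly to a homotopy equivalence $\cK(Y)\to\Pic(U)_\RR\setminus\{0\}$.
\end{Lemma}

\begin{proof}
We may take $A$ rational. We have $A^2>0$, so a curve disjoint from $D$ would have negative square, and would be a $(-2)$-curve. Hence $A$ is ample by Nakai's criterion. For small $\epsilon>0$ the pair $(Y,D-\epsilon A)$ is klt and $-(K_Y+D-\epsilon A)$ is ample. It follows that $\NE(Y)$ is rational polyhedral and that nef divisors are semiample. Let $\Pi$ be the cross-section of $\NE(Y)$ on which the degree against $A$ is $1$; we identify a nonzero effective class with its multiple in $\Pi$. Since $\rho(Y)\geq q\geq3$, the vertices of $\Pi$ are the negative curves. Let $\Delta\subset\Pi$ be the simplex spanned by the $D_i$.

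\emph{Step 1: $\cK(Y)$ is a deformation retract of $\partial\Pi\setminus\Delta$.} Every proper face of $\Pi$ is cut out by a semiample divisor. If that divisor is big, the vertices of the face have negative definite intersection matrix, and the face is a simplex. Otherwise the divisor defines a fibration with connected fibre $F$. It is a ruling, since $A\cdot F>0$ forces $K_Y\cdot F<0$. The face is then a facet. Its vertices are the components of the reducible fibres, and the only linear relations among them come from the equality of the classes of these fibres. The point $F$ is interior to the facet, so no proper face of the facet contains a whole fibre.

Since $F\cdot D=2<q$, some reducible fibre $\Phi$ contains a component of $D$. At most one fibre is contained in $D$, by linear independence; if there is one, we take it as $\Phi$. Every point of the facet is uniquely a nonnegative combination of vertices whose support contains no whole fibre other than $\Phi$. These supports triangulate the facet without subdividing its proper faces. Doing this for every ruling, we triangulate $\partial\Pi$ without new vertices.

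A simplex consisting of exceptional curves contains no whole fibre. It is therefore negative definite, so its curves are disjoint. Conversely, disjoint exceptional curves can be contracted, so they span a face. Thus the full subcomplex on the exceptional curves is $\cK(Y)$. Next, if a positive combination of some of the $D_i$ lies in $\partial\Pi$, then these $D_i$ lie in a common facet, and by the choice of $\Phi$ they span a simplex. Thus the full subcomplex on the $D_i$ is $\partial\Pi\cap\Delta$. The complement of a full subcomplex retracts to the full subcomplex on the remaining vertices, which proves Step~1.

\emph{Step 2: radial projection.} Take $A$ as origin. It is interior to $\Pi$ and relatively interior to $\Delta$. Write the span of $\Pi$ as $V'\oplus V''$, where $V'$ is the span of $\Delta$ and $\dim V''=\rho(Y)-q=n-2$. Radial projection identifies $\partial\Pi$ with the unit sphere of $V'\oplus V''$, and $\partial\Delta$ with that of $V'$. Let $B\subset\partial\Delta$ be the open set of big classes, so that $\partial\Pi\cap\Delta=\partial\Delta\setminus B$. Then $\partial\Pi\setminus\Delta$ is the union of the two open subsets
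\[
\{(x,y)\mid y\neq0\},\qquad\{(x,y)\mid x\neq0,\ x/|x|\in B\}
\]
of the sphere. They retract to $S^{n-3}$ and to $B$, and their intersection is $B\times S^{n-3}\times(0,1)$. Hence $\partial\Pi\setminus\Delta\simeq B*S^{n-3}$. If $B$ is empty, the projection to $V''\setminus\{0\}\cong\Pic(U)_\RR\setminus\{0\}$ is a homotopy equivalence.

\emph{Step 3: $B\simeq J(Y)$.} The set $B$ is covered by the open stars in $\partial\Delta$ of the big chains. An intersection of such stars is the open star of the union of the chains. It is nonempty exactly when that union is not all of $D$, that is, when the arcs $J_C$ have a common point, and it is then contractible. By the Hodge index theorem, two big chains cannot be disjoint. So no two of the arcs $J_C$ cover the circle, and by induction every nonempty intersection of them is an arc. The nerve theorem shows that $B$ and $J(Y)$ are homotopy equivalent to the same nerve.
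\end{proof}

\begin{Proposition}\label{prop:positive}
Let $(Y,D)$ be positive. Any two chambers of $\cK$ are joined by a gallery, and exactly one of the following holds.
\begin{enumerate}
\item[(F)] $\cK$ is finite and homotopy equivalent to $S^{n-1}$.
\item[(C)] $\cK$ is infinite and contractible.
\item[(W)] $\cK$ is infinite, and $E\mapsto[E]$ gives a homotopy equivalence $\cK\to\Pic(U)_\RR\setminus\{0\}\simeq S^{n-3}$. Some model has a corner blowdown with boundary $D_1+D_2$, where $D_1^2,D_2^2\leq0$. In particular $n=6-D_1^2-D_2^2\geq6$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If the $D_i$ are dependent, then Lemma~\ref{lem:unit} gives (F) and the existence of galleries. Assume that they are independent, so that $n\geq2$. We consider only fine models.

Suppose first that no model has a big chain. The equivalences of Lemma~\ref{lem:join} are compatible with corner blowups, so $\cK\simeq\Pic(U)_\RR\setminus\{0\}$. Contract $(-1)$-curves in $D$ as long as $q\geq3$. At no stage does a proper subset of $D$ support a big divisor, since its pullback would produce a big chain. Suppose that we stop with $q\geq3$. As $D$ is not negative semi-definite, some $D_i^2$ is greater than $-2$, hence nonnegative. Then $D_i+D_{i+1}$ is big, a contradiction. So we reach $q=2$ with $D_1^2,D_2^2\leq0$, as in (W).

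Suppose now that some model, and hence every higher model, has a big chain. Put $g=\Psi-\pi$ and $\Omega=\{\theta\mid g(\theta)>\theta\}$. By \eqref{eq:angle}, the vertex $i$ lies in $J(Y)$ if and only if $\theta_i\in\Omega$, and the edge from $i$ to $i+1$ lies in $J(Y)$ if and only if $\theta_{i+1}<g(\theta_i)$. In particular $\Omega$ is nonempty. Note that corner blowups can make the gaps between the $\theta_i$ in a given range $[\theta_a,\theta_b]$ as small as we like.

If $\Omega\neq\RR$, then $g$ has a fixed point. It lifts a nontrivial element of $\mathrm{PSL}_2(\RR)$ acting on $\RR/\pi\ZZ$. This element has one or two fixed points, and in the second case it moves the two complementary arcs in opposite directions. So $\Omega=\Omega_0+\pi\ZZ$ for a $g$-invariant open interval $\Omega_0$ of length at most $\pi$, and $\Psi(\Omega_0)=\Omega_0+\pi$. The vertices of $J(Y)$ therefore correspond bijectively to the angles $\theta_a<\dots<\theta_b$ lying in $\Omega_0$. Blow up nodes between these vertices until all gaps in $[\theta_a,\theta_b]$ are less than the minimum of $g(\theta)-\theta$ on that interval. The edge following $\theta_b$ is not in $J(Y)$, because $g(\theta_b)\in\Omega_0$. So $J(Y)$ is now an arc, and $\cK(Y)$ is contractible. Such models are cofinal, so $\cK$ is contractible.

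If $\Omega=\RR$, making the gaps small over one period gives a cofinal set of models for which $J(Y)$ is the whole circle. For these models $\cK(Y)\simeq S^{n-1}$.

We have shown that $\cK$ is connected for every positive pair with $n\geq2$. Contracting exceptional curves preserves positivity, so all links of positive dimension are connected too. Induction on $n$ now shows that any two chambers are joined by a gallery. By Lemma~\ref{lem:mutation}, a nonzero $(n-1)$-cycle with coefficients in $\FF_2$ must then contain every chamber. So such a cycle exists if and only if $\cK$ is finite. Hence $\cK$ is infinite in the first two cases. In the last case $\cK=\cK(Y)$ for a suitable model, which gives (F).
\end{proof}

\begin{Example}\label{ex:cubic}
Suppose that $D$ is a cycle of three $(-1)$-curves, the corner blowup of a cycle of two $0$-curves. The pair is positive of charge $6$, and the intersection matrix of $D$ is nondegenerate. We have $w_{i+3}=-w_i$ and $\Psi(\theta)=\theta+\pi$. By \eqref{eq:angle} no model has a big chain, so the pair is of type (W). Also by \eqref{eq:angle}, none of the chains $D-D_i$ on any model is negative definite. By Proposition~\ref{prop:positive}, every pair of type (W) and charge $6$ is of this form, up to corner blowups and blowdowns.
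\end{Example}

\subsection{Closed galleries}

\begin{Lemma}\label{lem:ranktwo}
Let $(Y,D)$ be positive of charge $2$, let $\{E,E'\}$ be a chamber, and put $b=|v_E\wedge v_{E'}|$. Then $\cK$ is a square if $b=0$, a pentagon if $b=1$, and an infinite line if $b\geq2$.
\end{Lemma}

\begin{proof}
We know that $\cK$ is a connected graph with all vertices of valency two. The case $b=0$ is Lemma~\ref{lem:unit}. If $b=1$, choose coordinates on $\PP^2$ in which $E$ and $E'$ lie over $(1,0)$ and $(0,1)$. After blowing up the two corners at infinity, the curves $E$, $E'$, $\{x=1\}$, $\{x+y=1\}$, $\{y=1\}$ are exceptional and form a $5$-cycle in $\cK$.

Let $b\geq2$, and suppose that $\cK$ is a finite cycle with consecutive vertices $E_j$. By Lemma~\ref{lem:mutation} the number $b$ is the same for all chambers. Let $H$ be ample on a high model. Then $E_{j-1}+E_{j+1}$ is a fibre of a ruling $x^f$, and $x^f$ has order $\pm b$ along $E_j$. So the fibre over $0$ or $\infty$ is $bE_j$ plus a nonzero effective divisor supported on $D$. Thus $H\cdot E_{j-1}+H\cdot E_{j+1}>2H\cdot E_j$ for all $j$, which fails where $H\cdot E_j$ is largest.
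\end{proof}

Let $\cS$ be a set of nonempty simplices of $\cK$ which is closed under passing to larger simplices. Write $\cK[\cS]$ for the full subcomplex of the barycentric subdivision on $\cS$. If $\sigma\notin\cS$ is nonempty and all larger simplices lie in $\cS$, then $\cK[\cS\cup\{\sigma\}]$ is obtained from $\cK[\cS]$ by attaching a cone on a copy of the link of $\sigma$. Let $\cS_j$ be the set of nonempty simplices whose link has charge at most $j$.

\begin{Theorem}\label{thm:galleries}
Suppose that $(Y,D)$ is positive, or that $n\geq3$ and $A\cdot D_i=0$ for all $i$. Then the link of every nonempty simplex is the complex of a positive pair. Any two chambers containing a simplex $\sigma$, possibly empty, are joined by a gallery of chambers containing $\sigma$. Every closed gallery can be contracted using backtracking, squares and pentagons.
\end{Theorem}

\begin{proof}
In the second case $\cK$ is contractible by Proposition~\ref{prop:nerve}. For nonempty $\sigma$, the image of $A$ on $Y_\sigma$ has square $A^2+\sum_{E\in\sigma}(A\cdot E)^2>0$, so $Y_\sigma$ is positive. By Proposition~\ref{prop:positive}, all links of charge at least $2$ are connected, and all links of charge at least $3$ are simply connected. This includes $\cK$ itself. The first of these facts gives the galleries.

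For $n\leq2$ the last claim follows from Lemmas~\ref{lem:unit} and~\ref{lem:ranktwo}. Let $n\geq3$. The complex $\cK[\cS_1]$ is the subdivided adjacency graph of the chambers. We obtain $\cK[\cS_2]$ from it by attaching cones on squares, pentagons and lines, and the cones on lines do not change the homotopy type. We obtain $\cK$ from $\cK[\cS_2]$ by successively attaching cones on simply connected subcomplexes. By van Kampen's theorem, $\pi_1(\cK[\cS_2])=\pi_1(\cK)=1$.
\end{proof}

\section{The space of $T$-polygons}

\subsection{Polygons as chambers}

Let $P$ be a labelled Fano polygon, and write $h=h_P$. Take a smooth projective toric surface whose fan refines the normal fan of $P$. After orienting $N$, the character $w\wedge(-)$ is a coordinate on the interior of the toric divisor $D_w$. For each $i\in I$, blow up the point of $D_{v_i}$ with coordinate $\lambda_i$, where the $\lambda_i$ are distinct real numbers greater than $1$. This gives a Looijenga pair $(Y,D)$ of charge $n=|I|$.

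The pair is generic. Indeed, a complete curve in $U$ would be defined by a Laurent polynomial, and its image in the toric surface would meet the boundary only in the chosen points. The product of the coordinates of its points on $D_w$, with multiplicities, is up to sign the ratio of the coefficients at the two ends of the corresponding edge of its Newton polygon. The product over all $w$ is therefore $\pm1$. This is impossible, since the curve meets the boundary and all $\lambda_i>1$.

On each model put $L=\sum h(w)D_w$. These divisors are pullbacks of each other, since $h$ is linear on the cones of the fan. We have
\begin{equation}\label{eq:L}
L\cdot D_w=\ell(w)-m(w)h(w)=r(w),\qquad 0\leq L\cdot D_w<h(w).
\end{equation}
So $L$ is nef. If $P$ is a $T$-polygon, then $L\cdot D_w=0$ for all $w$. In that case Zariski's lemma shows that $D$ is negative semi-definite with radical spanned by $L$, and that all chains are negative definite. Otherwise $L^2>0$ and the pair is positive. Theorem~\ref{thm:galleries} applies in both cases. From now on we regard $h$ as a function on boundary divisors. It takes coprime values on adjacent components of any model, because the vertices of $P$ are primitive.

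\begin{Lemma}\label{lem:polygon}
For each chamber $\sigma$ there is a Fano polygon $P_\sigma\subset M_\sigma\otimes\RR$ with $h_{P_\sigma}=h$, and $(v_E)_{E\in\sigma}$ is a labelling of it. Passing to an adjacent chamber mutates $P_\sigma$ at the corresponding label. Up to isomorphism, the $P_\sigma$ are exactly the labelled polygons in the mutation class of $P$.
\end{Lemma}

\begin{proof}
Let $m_\sigma(w)$ be the number of $E\in\sigma$ with $v_E=w$. The image of $L$ on the toric surface $Y_\sigma$ has degree $L\cdot D_w+m_\sigma(w)h(w)\geq0$ on $D_w$. So it is nef, and it defines a lattice polygon $P_\sigma$ with $h_{P_\sigma}=h$ whose edge lengths are these degrees. The origin is interior since $h>0$, and the vertices are primitive by the coprimality just noted. By \eqref{eq:L}, the quotient of the edge length by $h(w)$, rounded down, is $m_\sigma(w)$. The remaining claims follow from Lemma~\ref{lem:mutation} and Theorem~\ref{thm:galleries}.
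\end{proof}

Let $c$ be large. Blow up nodes $D_w\cap D_{w'}$ with $h(w)+h(w')\leq c$ for as long as possible. We obtain a fine model $Y_c$ whose boundary components are exactly the boundary divisors with $h\leq c$. These models are cofinal.

\begin{Definition}\label{def:Gamma}
Let $\Gamma$ be the group of isometries of $\Pic(Y_c)$ which permute the boundary components and preserve the function $h$ on them.
\end{Definition}

This group does not depend on $c$. Indeed, let $c'>c$. An isometry as above permutes the nodes, so it extends to $Y_{c'}$ by permuting the new exceptional classes. Conversely, an isometry for $Y_{c'}$ restricts to $\Pic(Y_c)$, which is the orthogonal complement of the components with $h>c$. These operations are inverse to each other. The group $\Gamma$ fixes $L$, so it acts on $\cK$ by Lemma~\ref{lem:isometry}.

\begin{Lemma}\label{lem:transporter}
For chambers $\sigma$ and $\sigma'$, the elements $\gamma\in\Gamma$ with $\gamma\sigma=\sigma'$ correspond bijectively to the isomorphisms of labelled polygons $P_\sigma\to P_{\sigma'}$, compatibly with composition.
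\end{Lemma}

\begin{proof}
Work on a model $Y_c$ containing $\sigma$ and $\sigma'$. An element $\gamma$ with $\gamma\sigma=\sigma'$ matches the boundary cycles of the toric surfaces $Y_\sigma$ and $Y_{\sigma'}$, together with their self-intersection numbers. This matching is induced by a unique isomorphism $N_\sigma\to N_{\sigma'}$. It preserves $h$ and sends $v_E$ to $v_{\gamma E}$.

Conversely, an isomorphism of labelled polygons preserves $h$. So it matches the fans of $Y_\sigma$ and $Y_{\sigma'}$, whose rays are the primitive vectors with $h\leq c$. Together with the bijection of labels it defines an isometry
\[
\Pic(Y_c)=\Pic(Y_\sigma)\oplus\ZZ^\sigma\longrightarrow\Pic(Y_{\sigma'})\oplus\ZZ^{\sigma'}=\Pic(Y_c),
\]
which lies in $\Gamma$. The two constructions are inverse, because the boundary components and the curves of $\sigma$ generate $\Pic(Y_c)$.
\end{proof}

\subsection{Relations among mutations}\label{sec:relations}

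\begin{proof}[Proof of Theorem~\ref{thm:relations}]
For adjacent chambers, Lemmas~\ref{lem:mutation} and~\ref{lem:polygon} give a morphism $\varphi_{\sigma,\sigma'}\colon P_\sigma\to P_{\sigma'}$, a mutation followed by an isomorphism. Its piecewise linear map sends the index of each boundary divisor in $N_\sigma$ to its index in $N_{\sigma'}$. By the trivial relations, this morphism does not depend on the sign of $f$, its inverse is $\varphi_{\sigma',\sigma}$, and
\begin{equation}\label{eq:equivariant}
\gamma\circ\varphi_{\sigma,\sigma'}=\varphi_{\gamma\sigma,\gamma\sigma'}\circ\gamma\qquad\text{for }\gamma\in\Gamma .
\end{equation}
Around a closed gallery, the piecewise linear maps compose to the identity. Going once around a square returns each label to its place, and going once around a pentagon exchanges the two labels involved. By Lemma~\ref{lem:ranktwo}, relations (2) and (3) of Definition~\ref{def:groupoid} are therefore well defined. They say exactly that the product of the $\varphi$ around a square or a pentagon of chambers is the identity.

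By Theorem~\ref{thm:galleries}, composing along any gallery now gives a well-defined morphism $\varphi_{\sigma,\sigma'}$ in $\cG$ for any two chambers, and \eqref{eq:equivariant} still holds. Fix the chamber $\sigma$ given by the construction of $Y$, so that $P_\sigma=P$. By \eqref{eq:equivariant},
\[
\Gamma\to\Aut_\cG(P),\qquad\gamma\mapsto\varphi_{\gamma\sigma,\sigma}\circ\gamma=\gamma\circ\varphi_{\sigma,\gamma^{-1}\sigma},
\]
is a homomorphism. Using the trivial relations, any automorphism of $P$ in $\cG$ can be written as a product of the $\varphi$ along a gallery from $\sigma$ to some $\sigma'$, followed by an isomorphism $P_{\sigma'}\to P_\sigma$. So the homomorphism is surjective by Lemma~\ref{lem:transporter}.

For injectivity, let $Q$ be a labelled polygon in the class of $P$. Let $R(Q)$ be the set of pairs consisting of a chamber $\sigma'$ and an isomorphism $Q\to P_{\sigma'}$. By Lemma~\ref{lem:transporter}, $\Gamma$ acts simply transitively on $R(Q)$. An isomorphism $Q\to Q'$ induces an equivariant bijection $R(Q)\to R(Q')$. So does a mutation, by passing to the adjacent chamber. These bijections satisfy all the relations, so $R$ is a functor on the component of $P$ in $\cG$. The automorphism attached to $\gamma$ sends $(\sigma,\mathrm{id})$ to $\gamma^{-1}(\sigma,\mathrm{id})$, so it is trivial only for $\gamma=1$.

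Finally, if $P$ is not a $T$-polygon, then $\Gamma$ fixes the class $L$ of positive square. It is therefore finite by the Hodge index theorem.
\end{proof}

\subsection{Contractibility}\label{sec:contractible}

From now on $P$ is a $T$-polygon of degree $d=12-n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The flag complex $\cK$ has dimension $n-1=11-d$. The stabilizer of a vertex $E$ fixes the class $2L+E$ of positive square, so it is finite. Hence all stabilizers are finite. For finite $G\subset\Gamma$, the fixed locus $\cK^G$ is the increasing union of the complexes $\cK(Y_c)^G$. These are contractible by Lemma~\ref{lem:isometry} and Proposition~\ref{prop:nerve}, so $\cK^G$ is contractible.

Identify each chamber $\sigma$ with $\Delta_{P_\sigma}$. Two chambers with a common face are joined by a gallery containing that face. So $\cK$ is obtained from the disjoint union of its chambers by gluing adjacent chambers along their common facet. By Lemmas~\ref{lem:polygon} and~\ref{lem:transporter}, $\cK/\Gamma$ is the component of $P$ in $\cT$. It remains to describe $\Gamma$ and to contract this quotient.

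\emph{Step 1: an action on Euclidean space.} Let $\Lambda\subset\Pic(Y_c)$ be the orthogonal complement of the boundary components. It is an even lattice, as it is orthogonal to the canonical class. For any chamber $\sigma$ we have
\begin{equation}\label{eq:PicU}
\Pic(U)_\RR=\RR^\sigma/(M_\sigma\otimes\RR).
\end{equation}
The $v_E$ span the plane, so this space has dimension $n-2$, and the boundary components are linearly independent. Put
\[
\cA=\{\xi\in\Pic(U)_\RR\mid\xi\cdot L=1\}.
\]
This is an affine space of dimension $n-3=9-d$. Its space of translations is $\Lambda_\RR/\RR L$, on which the intersection form is negative definite. So $\Gamma$ acts on $\cA$ by Euclidean isometries. The image of $\Gamma$ is discrete, since it preserves the image of $\Pic(U)$ in $\Pic(U)_\RR$.

The kernel is finite. Indeed, suppose that $\gamma$ acts trivially on $\cA$ and fixes each boundary component. For exceptional $E$, the class $\gamma E-E$ is a combination of boundary components and is orthogonal to all of them, so $\gamma E=E+tL$. Comparing squares gives $t=0$, and hence $\gamma=1$. For $\alpha\in\Lambda$, the Eichler transformation
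\[
x\mapsto x+(x\cdot L)\alpha-\bigl(x\cdot\alpha+\tfrac12\alpha^2\,(x\cdot L)\bigr)L
\]
lies in $\Gamma$ and translates $\cA$ by $\alpha$. These transformations form a group $\Lambda/\ZZ L\cong\ZZ^{9-d}$, which acts cocompactly and so has finite index in $\Gamma$.

After subdivision, both $\cK$ and $\cA$ are $\Gamma$-CW complexes with finite stabilizers, in which every finite subgroup has contractible fixed locus. Any two such complexes are equivariantly homotopy equivalent \cite[Section~1.2]{Luck}. Hence $\cK/\Gamma\simeq\cA/\Gamma$.

\emph{Step 2: reflections.} Let $W$ be the normal subgroup of the image of $\Gamma$ generated by its reflections. We claim that the normals to the mirrors span $\Lambda_\RR/\RR L$. Granting this, the regions cut out by the mirrors are bounded, because the set of mirrors is invariant under a lattice of translations. So $\cA/W$ is a compact convex polytope. The group $\Gamma$ acts on this polytope by isometries, and the linear contraction to its centre of mass descends to a contraction of $\cA/\Gamma$.

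To prove the claim, note that every $\alpha\in\Lambda$ with $\alpha^2=-2$ gives an element $x\mapsto x+(x\cdot\alpha)\alpha$ of $\Gamma$. It acts on $\cA$ as a reflection with normal $\alpha$. Contract $(-1)$-curves in the boundary until none is left. The divisor $L$ descends, and the equations $L\cdot D_i=0$ force the resulting boundary to be a nodal curve of square zero or a cycle of $(-2)$-curves. The surface has $K^2=0$, and the boundary has $12-n=d$ components. Thus $\Lambda/\ZZ L$ is the orthogonal complement of a root lattice $A_{d-1}$ in $K^\perp/\ZZ K\cong E_8$. For $d=1,\dots,6$ this complement is the root lattice
\[
E_8,\quad E_7,\quad E_6,\quad D_5,\quad A_4,\quad A_2\oplus A_1,
\]
respectively \cite{OS,Sakai}, and the claim follows. For $d=9$ the space $\cA$ is a point.

By \cite{KNP,Lutz}, the three remaining classes are those of the smooth toric del Pezzo surfaces of degrees $8$, $8$ and $7$. Their polygons have vertices
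\[
\{(\pm1,0),(0,\pm1)\},\qquad\{(1,0),(1,1),(0,1),(-1,-1)\},\qquad\{(\pm1,0),(0,\pm1),(1,1)\}.
\]
Each has a lattice reflection which acts on the edges as a product of two transpositions: $(x,y)\mapsto(-x,y)$ for the first, and $(x,y)\mapsto(y,x)$ for the others. Let $s\in\Gamma$ be the corresponding element. By \eqref{eq:PicU}, its $(-1)$-eigenspace on $\Pic(U)_\RR$ has dimension $2-1=1$. So $s$ is a reflection of $\cA$, which settles $d=8$.

For $d=7$, let $E$ and $E'$ be the curves of the chamber with vectors $\pm(1,-1)$. Let $F$ be the fibre class of the toric ruling with sections $D_{\pm(1,-1)}$. Then $\alpha=F-E-E'$ lies in $\Lambda$, has square $-2$, and is fixed by $s$. So $\alpha$ is orthogonal to the normal of $s$, and the two span the plane $\Lambda_\RR/\RR L$.
\end{proof}

\subsection{Higher relations}

\begin{Definition}
A nonempty simplex of $\cK$ is of \emph{finite type} if its link is finite. The \emph{modular complex} is $\cM=\cK[\cS]$, where $\cS$ is the set of simplices of finite type.
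\end{Definition}

Thus $\cM$ has a vertex for each chamber, an edge for each mutation, and a disc for each square and pentagon. In general it contains a cone on a homotopy $(j-1)$-sphere for each link of type (F) and charge $j$.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Put $\cM_j=\cK[\cS\cup\cS_j]$. Then $\cM_j$ is obtained from $\cM_{j-1}$ by attaching cones on the links of charge $j$ and type (C) or (W). A cone of type (C) does not change the homotopy type. A cone of type (W) amounts to a cell of dimension $j-2\geq4$. Since $\cK$ is contractible, $\cM$ is $2$-connected.

Suppose $d\geq5$. Links of nonempty simplices have charge at most $n-1\leq6$. So a link of type (W) would have charge $6$ and would be the link of a vertex $E$. On a high model, let $D_i$ be the component meeting $E$. The chain $D-D_i$ is negative definite, and contracting $E$ does not change its intersection matrix. This contradicts Example~\ref{ex:cubic}. Hence $\cM\simeq\cK$ is contractible.

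Suppose $d\leq4$, and take homology with coefficients in $\FF_2$. The group $H_*(\cM_j,\cM_{j-1})$ is concentrated in degree $j-2$. In that degree it is the vector space $C_{j-2}$ with basis the simplices whose link has type (W) and charge $j$. As $C_3=0$, we get
\[
H_3(\cM)\cong H_4(\cK,\cM)\cong\operatorname{coker}(\partial\colon C_5\to C_4).
\]
We will show that $C_4\neq0$, and that $\partial$ sends each basis element to a sum of an even number of basis elements. The sum of the coefficients is then a nonzero functional on the cokernel.

For $d=4$ take $P=[-1,1]^2$, so that $Y$ is $\PP^1\times\PP^1$ blown up twice on each boundary component. Contracting one exceptional curve on each of two opposite components gives the cycle $(-1,-2,-1,-2)$, a corner blowup of $(-1,-1,-1)$. For $d=3,2,1$ take the triangles with vertices
\[
\{(-1,-1),(2,-1),(-1,2)\},\quad\{(-1,-1),(3,-1),(-1,3)\},\quad\{(-1,-2),(5,-2),(-1,4)\}.
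\]
Here $Y$ is $\PP^2$ blown up in $(3,3,3)$, $(4,4,2)$ and $(6,3,2)$ points on the three boundary lines. Contracting all but two exceptional curves on each line gives the cycle $(-1,-1,-1)$. There is only one mutation class in each of these degrees, so $C_4\neq0$ by Example~\ref{ex:cubic}.

Now let $\sigma$ be a basis element of $C_5$, with link $\cK'\simeq S^4$. Only simplices $\sigma\cup\{E\}$ can occur in $\partial\sigma$. Such a simplex occurs exactly when the link of $E$ in $\cK'$ has type (W) and the generator of $H_4(\cK')$ has nonzero image in $H_4(\cK',\cK'\setminus\{E\})$. The finite set of these vertices $E$ is invariant under all automorphisms of $\cK'$. It therefore suffices to find a $2$-group acting on $\cK'$ with no fixed vertex.

By Proposition~\ref{prop:positive}, $\cK'$ is the complex of a generic pair $(Y',D_1+D_2)$ with $D_1^2=0$, $D_2^2=-1$ and $\rho(Y')=7$. Let $U'$ be its interior. The curve $D_1$ is a fibre of a ruling, and $D_2$ is a bisection. Components of reducible fibres are exceptional curves, so there are five reducible fibres $E_i+E_i'$. The classes $e_i=E_i-E_i'$ form an orthogonal basis of the orthogonal complement of $D_1$ and $D_2$ in $\Pic(Y')_\RR$. This complement maps isomorphically to $\Pic(U')_\RR$. For $i\neq j$ the classes
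\[
E_i-E_j=\tfrac12(e_i-e_j),\qquad E_i-E_j'=\tfrac12(e_i+e_j)
\]
have square $-2$. The product of their reflections changes the signs of $e_i$ and $e_j$, and fixes $D_1$, $D_2$ and the other $e_k$. These products generate a group $(\ZZ/2)^4$. It extends to all models, fixing every boundary component, and it acts on $\cK'$ by Lemma~\ref{lem:isometry}. It fixes no nonzero vector of $\Pic(U')_\RR$. In type (W) every vertex has nonzero class in $\Pic(U')_\RR$, so no vertex is fixed.
\end{proof}

\end{document}
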